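\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newcommand{\SSi}{\mathbb{S}i}
\newcommand{\U}{\dot{\mathcal{U}}}
\newcommand{\res}{\mathord{\upharpoonright}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{df}[thm]{Definition}

\title{P-measures in Silver extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Borodulin-Nadzieja,
Cancino-Manr\'iquez and Morawski that consistently there is a P-measure, there
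is no P-point, and the continuum is arbitrarily large. It is enough to add
Silver reals side by side to a model of $\mathsf{CH}$. The proof is
self-contained and uses no iterated forcing. The same idea gives a P-measure in
the classical Silver model, which answers a question of these authors.
\end{abstract}

\maketitle

\section*{Introduction}

A P-point is a non-principal ultrafilter on $\omega$ containing a
pseudointersection of each of its countable subfamilies. The corresponding
notion for finitely additive measures is that of a P-measure: here every
decreasing sequence of sets should have a pseudointersection of the largest
conceivable measure. P-points are the two-valued P-measures, and they exist
under $\mathsf{CH}$. Shelah proved that there may be no P-points (see
\cite{Wim}) and Mekler \cite{Mek} proved that there may be no P-measures.
Mekler also raised the following problem.

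\begin{prob}\label{mekler}
If there is a P-measure, must there be a P-point?
\end{prob}

It was solved by Borodulin-Nadzieja, Cancino-Manr\'iquez and Morawski.

\begin{thm}[{\cite[Theorem 7.1]{BCM}}]\label{old}
If $\mathsf{ZFC}$ is consistent, then it has models with a P-measure and with
no P-points in which $2^{\aleph_0}$ is as large as desired.
\end{thm}

Their model is built in two stages. First, an $\omega_2$-iteration of forcings
due to Shelah, guided by a $\diamondsuit$-sequence, preserves one selective
ultrafilter and destroys the non-meager P-filters not nearly coherent with it.
This requires two filter games and the preservation theorems for countable
support iterations. Then random reals are added. The P-measure comes from a
theorem of Borodulin-Nadzieja and Sobota \cite{BS}, and the remaining P-points
are excluded by strengthening a theorem of Kunen. We know of no other proof in
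the literature.

There is a much simpler model without P-points. Chodounsk\'y and Guzm\'an
\cite{CG} showed that one can force with $\SSi_\kappa$, the countable support
product of $\kappa$ Silver forcings, and together with Verner they recently
found a short proof of this \cite{CGV}. We show that this model already
witnesses Theorem \ref{old}.

\begin{thm}\label{main}
Assume $\mathsf{CH}$ and let $\kappa\geq\omega_2$ be a cardinal. Then
$\SSi_\kappa$ preserves cardinals and forces that there is a P-measure extending
the asymptotic density, that there are no P-points, and that
$2^{\aleph_0}\geq\kappa$.
\end{thm}

The idea is as follows. Under $\mathsf{CH}$ one constructs a P-point by passing
to a subsequence $\omega_1$ times. Let us pass to convex combinations instead.
Then a single step can take care of the sets $F(x)$ for \emph{almost all}
$x\in2^\omega$, where $F\colon2^\omega\to\mathcal{P}(\omega)$ is a given
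continuous function. Names for subsets of $\omega$ in the Silver extension are
described by such functions, and every set of positive measure contains all the
total extensions of some Silver condition. Hence the construction, although
carried out in the ground model, takes care of the new subsets of $\omega$ too.

The separate ingredients are known. The construction with convex combinations
is Mokobodzki's construction of medial limits \cite{Mey}; it was used to produce
special measures on $\omega$ in \cite[Section 2.5]{BMMS}. The fact that closed
sets of positive measure contain Silver trees can be found in
\cite[Proposition 14]{MRZ}. Our proof that there are no P-points is the one from
\cite{CGV}, slightly shortened. What seems to be new is that Mokobodzki's
construction survives Silver forcing (Proposition \ref{survive}). We prove
everything that is needed for Theorem \ref{main}, except for three textbook facts
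stated in Section \ref{prelim}.

The work in \cite{BCM} was motivated by another problem, which is left open
there.

\begin{prob}[{\cite[Problem 0.2]{BCM}}]\label{silver}
Does the Silver model contain a P-measure?
\end{prob}

Theorem \ref{main} gives a positive answer for the side-by-side model. In Section
\ref{iterated}, which is not needed for Theorem \ref{main}, we do the same for
the iterated one.

\tableofcontents

\section{P-points and P-measures}\label{prelim}

We write $A\subseteq^*B$ if $A\setminus B$ is finite. A
\emph{pseudointersection} of a sequence $(A_k)$ of subsets of $\omega$ is a set
$A$ with $A\subseteq^*A_k$ for all $k$. By a \emph{measure on $\omega$} we mean a
finitely additive probability measure defined on $\mathcal{P}(\omega)$. Such a
measure $\mu$ is a \emph{P-measure} if it vanishes on finite sets and every
decreasing sequence $(A_k)$ has a pseudointersection $A$ with
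$\mu(A)=\inf_k\mu(A_k)$.

An \emph{average} is a measure on $\omega$ concentrated on a finite set, its
\emph{support}. It is given by a finite list of weights, so it can also be
evaluated on subsets of $\omega$ from a forcing extension.

We give $\mathcal{P}(\omega)$ the topology of $2^\omega$, and $\lambda$ denotes
the usual product measure on $2^\omega$. Besides the basic theory of forcing, we
use the following facts. The first holds because closed bounded convex subsets of
a Hilbert space are weakly compact.

\begin{fact}[Mazur]\label{mazur}
If $(f_k)$ is a bounded sequence in a Hilbert space, then there is $f$ which
belongs to the norm closure of $\conv\{f_k\colon k\geq n\}$ for every $n$.
\end{fact}

\begin{fact}[Egorov]\label{egorov}
If a sequence of Borel functions $2^\omega\to[0,1]$ converges almost everywhere,
then it converges uniformly on some closed set of positive measure.
\end{fact}

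\begin{fact}[$\Delta$-system lemma]\label{delta}
Assume $\mathsf{CH}$. For any countable sets $S_\xi$, $\xi<\omega_2$, there are
$W\subseteq\omega_2$ of size $\omega_2$ and a set $R$ such that
$S_\xi\cap S_\eta=R$ for all distinct $\xi,\eta\in W$.
\end{fact}

\section{Towers of measures on \texorpdfstring{$\omega$}{omega}}

For a sequence $\nu=(\nu_n)$ of averages let
$C_m(\nu)=\conv\{\nu_n\colon n\geq m\}$. Write $\rho\preceq\nu$ if every
$C_m(\nu)$ contains some $C_l(\rho)$. This relation is reflexive and transitive.
If $\rho\preceq\nu$, $X\subseteq\omega$ and $\nu_n(X)\to a$, then clearly
$\rho_n(X)\to a$.

\begin{df}
A \emph{tower} is a family $(\nu^\alpha)_{\alpha<\omega_1}$ of sequences of
averages such that $\nu^0_n$ is the uniform distribution on $\{0,\dots,n\}$ and
$\nu^\beta\preceq\nu^\alpha$ whenever $\alpha<\beta$. The tower \emph{measures} a
set $X\subseteq\omega$ if $(\nu^\alpha_n(X))_n$ converges for some $\alpha$.
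\end{df}

A tower remains a tower in every forcing extension preserving $\omega_1$. The
next lemma is a variant of the argument by which a P-point gives a P-measure
extending the density (see \cite{Mek}).

\begin{lem}\label{pmeasure}
If some tower measures every subset of $\omega$, then there is a P-measure
extending the asymptotic density.
\end{lem}

\begin{proof}
For each $X$ the limit $\lim_n\nu^\alpha_n(X)$ exists and has the same value for
all sufficiently large $\alpha$. Call this value $\mu(X)$. Then $\mu$ is a
measure on $\omega$. By the choice of $\nu^0$ it extends the density, and so it
vanishes on finite sets.

Let $(A_k)$ be decreasing and let $a=\inf_k\mu(A_k)$. Fix one $\alpha<\omega_1$
such that $\nu_n^\alpha(A_k)\to\mu(A_k)$ for every $k$. Choose $n_0<n_1<\dots$ so
that $\nu^\alpha_n(A_k)>a-2^{-k}$ for $n\geq n_k$. Let $S_k$ be the union of the
supports of $\nu^\alpha_n$ for $n\in[n_k,n_{k+1})$, and put
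\[ A=\bigcup_k\,(A_k\cap S_k). \]
The sets $S_k$ are finite, so $A$ is a pseudointersection of $(A_k)$, and hence
$\mu(A)\leq a$. For $n\in[n_k,n_{k+1})$ we have
$\nu^\alpha_n(A)\geq\nu^\alpha_n(A_k)>a-2^{-k}$. Thus
$\liminf_n\nu^\alpha_n(A)\geq a$. This inequality passes to every sequence
$\preceq\nu^\alpha$, so $\mu(A)\geq a$.
\end{proof}

The following is the part of Mokobodzki's construction that we need.

\begin{prop}[Mokobodzki, see \cite{Mey}]\label{tower}
Assume $\mathsf{CH}$. There is a tower such that for every continuous
$F\colon2^\omega\to\mathcal{P}(\omega)$ there is $\alpha<\omega_1$ for which the
sequence of functions $(\nu^\alpha_n\circ F)_n$ converges almost everywhere.
\end{prop}

\begin{proof}
List the continuous functions as $(F_\alpha)_{\alpha<\omega_1}$. Given
$\nu^\alpha$, the functions $\nu^\alpha_n\circ F_\alpha\colon2^\omega\to[0,1]$
are continuous and form a bounded sequence in $L^2(\lambda)$. By Fact \ref{mazur}
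there are $f\in L^2(\lambda)$ and $\nu^{\alpha+1}_n\in C_n(\nu^\alpha)$ such that
\[ \|\nu^{\alpha+1}_n\circ F_\alpha-f\|_2<2^{-n}\quad\text{for all }n. \]
Then $\nu^{\alpha+1}\preceq\nu^\alpha$. The function
$\sum_n|\nu^{\alpha+1}_n\circ F_\alpha-f|^2$ is integrable, so
$\nu^{\alpha+1}_n\circ F_\alpha\to f$ almost everywhere.

If $\alpha$ is a limit ordinal, take $\alpha_0<\alpha_1<\dots$ cofinal in
$\alpha$ and choose $\nu^\alpha_n\in\bigcap_{j\leq n}C_n(\nu^{\alpha_j})$. Any
sufficiently late term of $\nu^{\alpha_n}$ will do. Then
$\nu^\alpha\preceq\nu^{\alpha_j}$ for every $j$.
\end{proof}

\section{Products of Silver forcing}

Let $\kappa$ be an infinite cardinal. We call the sets $\{\xi\}\times\omega$,
$\xi<\kappa$, \emph{columns}. If $p$ is a partial function from
$\kappa\times\omega$ to $2$, then the points outside $\Dom p$ are \emph{free} in
$p$. The forcing $\SSi_\kappa$ consists of those countable partial functions
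which have infinitely many free points in every column, with $q\leq p$ if
$q\supseteq p$. Let $\supp p$ be the set of those $\xi$ whose column meets
$\Dom p$. For $J\subseteq\kappa$ we write $p\res J$ for the restriction of $p$ to
$J\times\omega$.

The ground model is denoted by $V$. The union of a generic filter $G$ is a total
function $s\colon\kappa\times\omega\to2$. By density, the reals $s(\xi,\cdot)$
are pairwise distinct.

\subsection{Chain condition and fusion}
The two lemmas of this subsection are standard (cf.\ \cite{Bau}).

\begin{lem}\label{cc}
Assume $\mathsf{CH}$. For any conditions $p_\xi$, $\xi<\omega_2$, there is a
countably infinite $B\subseteq\omega_2$ such that $\bigcup_{\xi\in B}p_\xi$ is a
condition. In particular, antichains in $\SSi_\kappa$ have size at most
$\omega_1$.
\end{lem}

\begin{proof}
Apply Fact \ref{delta} to the sets $\supp p_\xi$ to get $W$ and $R$. As $R$ is
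countable, there are at most $\omega_1$ possibilities for $p_\xi\res R$. Take a
countably infinite $B\subseteq W$ on which $p_\xi\res R$ is constant.
\end{proof}

Suppose that $e_0,e_1,\dots$ are distinct free points of $q$. For a partial
function $t$ from $\omega$ to $2$ let
\[ q[t]=q\cup\{(e_i,t(i))\colon i\in\Dom t\}. \]
If $G$ is a generic filter containing $q$, then the real $x$ given by
$x(i)=s(e_i)$ satisfies
\begin{equation}\label{generic}
q[x\res n]\in G\text{ for all }n,\qquad\text{and}\qquad
t\subseteq x\text{ whenever }q[t]\in G.
\end{equation}

\begin{lem}\label{fusion}
Let $p\in\SSi_\kappa$ and let $\dot h$ be a name for a function from $\omega$ to
the ordinals. There are $q\leq p$ and distinct free points $e_0,e_1,\dots$ of $q$
such that
\begin{enumerate}
\item[(a)] each set $N_\xi=\{i\colon e_i\in\{\xi\}\times\omega\}$ is empty or
infinite,
\item[(b)] $q[\sigma]$ decides $\dot h(n)$ for all $n\in\omega$ and
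$\sigma\in2^n$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $p_0=p$. Suppose that $p_n$ and its free points $e_0,\dots,e_{n-1}$ are
given. Starting with $r=p_n$, do the following for each $\sigma\in2^n$ in turn:
extend $r[\sigma]$ to a condition deciding $\dot h(n)$, delete
$e_0,\dots,e_{n-1}$ from its domain, and take the result as the new $r$. Each new
$r$ extends the previous one. Let $p_{n+1}$ be the last of them. Then
$p_{n+1}[\sigma]$ decides $\dot h(n)$ for every $\sigma\in2^n$. Now pick a free
point $e_n$ of $p_{n+1}$ different from $e_0,\dots,e_{n-1}$.

The point $e_n$ may be picked in any column, and supports are countable. So by
the usual bookkeeping we can arrange that (a) holds and that $N_\xi$ is infinite
for every $\xi\in\bigcup_n\supp p_n$. All the points $e_i$ are free in
$q=\bigcup_np_n$, so $q$ is a condition, and it satisfies (b).
\end{proof}

\begin{cor}\label{cardinals}
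The forcing $\SSi_\kappa$ preserves $\omega_1$, and every function
$\omega\to\omega$ in the extension is pointwise bounded by one from $V$. Under
$\mathsf{CH}$ it preserves all cardinals.
\end{cor}

\begin{proof}
By \eqref{generic} and (b), there is in $V$ a sequence $(H_n)$ of finite sets
such that $q$ forces $\dot h(n)\in H_n$ for all $n$. This gives the first
sentence. The second now follows from Lemma \ref{cc}.
\end{proof}

\subsection{Sets of positive measure}
For $\mathcal{N}=\{\omega\}$ the next lemma is \cite[Proposition 14]{MRZ}.

\begin{lem}\label{cube}
Let $K\subseteq2^\omega$ be closed with $\lambda(K)>0$, and let $\mathcal{N}$ be
a non-empty countable family of infinite subsets of $\omega$. There is a partial
function $t$ from $\omega$ to $2$ such that $N\setminus\Dom t$ is infinite for
each $N\in\mathcal{N}$ and every $y\in2^\omega$ extending $t$ belongs to $K$.
\end{lem}

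\begin{proof}
Let $\tau_b\colon2^\omega\to2^\omega$ flip the $b$-th coordinate. These maps are
commuting, measure preserving homeomorphisms. For every Borel set $L$ we have
$\lambda(L\mathbin{\triangle}\tau_b[L])\to0$ as $b\to\infty$. Indeed, this is
obvious for clopen sets, and $L$ can be approximated in measure by clopen sets.

So, starting from $K_0=K$, we can choose $b_0<b_1<\dots$ such that all the sets
\[ K_{j+1}=K_j\cap\tau_{b_j}[K_j] \]
have positive measure. At each step any sufficiently large $b_j$ works, so we can
make $B=\{b_j\colon j\in\omega\}$ meet every $N\in\mathcal{N}$ in an infinite
set.

The set $K_{j+1}$ is invariant under $\tau_{b_0},\dots,\tau_{b_j}$. Hence
$K_\infty=\bigcap_jK_j$ is invariant under $\tau_b$ for all $b\in B$. It is
closed and, by compactness, non-empty. Take $z\in K_\infty$ and let
$t=z\res(\omega\setminus B)$. Every $y\supseteq t$ is a limit of points obtained
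from $z$ by flipping finitely many coordinates in $B$, so
$y\in K_\infty\subseteq K$.
\end{proof}

\section{A model with a P-measure and no P-points}

In this section $V$ satisfies $\mathsf{CH}$. We begin with the key step.

\begin{prop}\label{survive}
The tower from Proposition \ref{tower} measures every subset of $\omega$ in the
extension by $\SSi_\kappa$.
\end{prop}

\begin{proof}
Let $p$ be a condition and let $\dot X$ be a name for a subset of $\omega$. Apply
Lemma \ref{fusion} to the characteristic function of $\dot X$ to get $q$ and
$(e_i)$. Define a continuous $F\colon2^\omega\to\mathcal{P}(\omega)$ by
\[ F(y)=\{n\colon q[y\res n]\Vdash n\in\dot X\}. \]
By Proposition \ref{tower} and Fact \ref{egorov} there are $\alpha<\omega_1$ and
a closed set $K$ of positive measure on which $(\nu^\alpha_n\circ F)_n$ converges
uniformly. Let $t$ be given by Lemma \ref{cube} for $K$ and the family of the
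non-empty sets $N_\xi$. For each of these sets $N_\xi\setminus\Dom t$ is
infinite, so $q[t]$ is a condition below $p$. It suffices to show that it forces
$(\nu^\alpha_n(\dot X))_n$ to converge.

Let $G$ be a generic filter containing $q[t]$, let $X$ be the value of $\dot X$,
and let $x$ be as in \eqref{generic}. Given a rational $\varepsilon>0$, choose
$l$ such that in $V$
\[ |\nu^\alpha_m(F(y))-\nu^\alpha_n(F(y))|<\varepsilon
\quad\text{for all }m,n\geq l\text{ and }y\in K. \]
Fix $m,n\geq l$ and take $k$ larger than all points of the supports of
$\nu^\alpha_m$ and $\nu^\alpha_n$. Since $t\subseteq x$, the set
$t\cup(x\res k)$ is a function, and it belongs to $V$. Extend it to some
$y\in2^\omega\cap V$. Then $y\in K$, and $F(y)\cap k=X\cap k$ by \eqref{generic}
and (b). Therefore $|\nu^\alpha_m(X)-\nu^\alpha_n(X)|<\varepsilon$.
\end{proof}

The next result is due to Chodounsk\'y and Guzm\'an \cite{CG}. The proof follows
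\cite{CGV}.

\begin{prop}\label{nopoints}
If $\kappa\geq\omega_2$, then $\SSi_\kappa$ forces that there are no P-points.
\end{prop}

\begin{proof}
Suppose that $p$ forces that $\U$ is a P-point. For each $A\subseteq\omega$ in
$V$ fix a maximal antichain of conditions deciding whether $A\in\U$. Let $J$ be
the union of the supports of all members of all these antichains. By
$\mathsf{CH}$ and Lemma \ref{cc}, $|J|\leq\omega_1$. A condition with support in
$J$ which is compatible with $r\res J$ is compatible with $r$. Thus for every
condition $r$ and every $A\subseteq\omega$ in $V$,
\begin{equation}\label{J}
\text{if }r\Vdash A\in\U,\text{ then }r\res J\Vdash A\in\U.
\end{equation}

For each $\xi<\kappa$ the generic function splits $\omega$ into the two sets
\[ D^i_\xi=\Big\{k\colon\sum_{j<k}s(\xi,j)\equiv i\pmod 2\Big\},\qquad i<2. \]
For $\xi\in\kappa\setminus J$ choose $p_\xi\leq p$ and $i(\xi)<2$ such that
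$p_\xi\Vdash\dot D^{i(\xi)}_\xi\in\U$. By Lemma \ref{cc} there are distinct
$\xi_0,\xi_1,\ldots\in\kappa\setminus J$ such that the conditions $p_{\xi_n}$
have a common extension. This extension forces that the sets
$\dot X_n=\dot D^{i(\xi_n)}_{\xi_n}$ have a pseudointersection in $\U$. So by
Corollary \ref{cardinals} there are $q\leq p$, a name $\dot Z$ and
$f\in\omega^\omega\cap V$ such that
\[ q\Vdash\dot Z\in\U\text{ and }\dot Z\setminus f(n)\subseteq\dot X_n
\text{ for all }n. \]
For each $n$ pick a point $(\xi_n,a_n)$ free in $q$. Enlarging $f$, we may assume
that it is strictly increasing and that $f(n)>a_n$. Let $I_n=[f(n),f(n+1))$.

For $c<2$ let $q_c$ be the extension of $q$ which, for every $n$, gives the value
$c$ to $(\xi_n,a_n)$ and the value $0$ to the other free points $(\xi_n,j)$ with
$j<f(n+1)$. Only finitely many points are added in each column, so $q_0$ and
$q_1$ are conditions. Both decide $\dot X_n\cap I_n$. In the column of $\xi_n$
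they differ exactly at $a_n$, which lies below $I_n$. Hence there are sets
$A_n\subseteq I_n$ such that
\[ q_0\Vdash\dot X_n\cap I_n=A_n\qquad\text{and}\qquad
   q_1\Vdash\dot X_n\cap I_n=I_n\setminus A_n. \]
Let $A=\bigcup_nA_n\in V$. Then $q_0\Vdash\dot Z\subseteq^*A$ and
$q_1\Vdash\dot Z\cap A=\emptyset$. So $q_0\Vdash A\in\U$ and
$q_1\Vdash A\notin\U$. But $q_0\res J=q_1\res J$, which contradicts \eqref{J}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Cardinals are preserved by Corollary \ref{cardinals}, and the reals
$s(\xi,\cdot)$ show that $2^{\aleph_0}\geq\kappa$. The tower from Proposition
\ref{tower} is still a tower in the extension, where it measures every subset of
$\omega$ by Proposition \ref{survive}. Lemma \ref{pmeasure}, applied in the
extension, gives a P-measure extending the density. By Proposition
\ref{nopoints} there are no P-points.
\end{proof}

Since $\mathsf{CH}$ is relatively consistent and $\kappa\geq\omega_2$ is
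arbitrary, Theorem \ref{old} follows.

\section{P-measures in the classical Silver model}\label{iterated}

We finish by answering Problem \ref{silver} as it was posed. Here a Silver
condition is a partial function from $\omega$ to $2$ with infinitely many free
points. We number these points in increasing order, starting from $0$.

\begin{thm}
Assume $\mathsf{CH}$. The countable support iteration $\mathbb{P}$ of Silver
forcing of length $\omega_2$ forces that there is a P-measure extending the
asymptotic density.
\end{thm}

\begin{proof}
Only Lemma \ref{fusion} has to be adapted, and we do this by the fusion method of
Baumgartner and Laver \cite{BL}. The role of $(e_i)$ is played by a sequence
$(\xi_i)$ of ordinals below $\omega_2$, chosen during the construction. Put
$N_\xi=\{i\colon\xi_i=\xi\}$. For $r\in\mathbb{P}$ let $\dot e^{\,r}_i$ name the
free point of $r(\xi_i)$ with number $|N_{\xi_i}\cap i|$. Let $r[t]$ be obtained
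from $r$ by extending $r(\xi_i)$ with the value $t(i)$ at $\dot e^{\,r}_i$, for
all $i\in\Dom t$. This is a condition below $r$ if $t$ is finite, and also if
$N_\xi\setminus\Dom t$ is infinite for every non-empty $N_\xi$. Statement
\eqref{generic} holds when $x(i)$ is the value of the $\xi_i$-th generic real at
$e^q_i$.

Write $r'\leq_nr$ if $r'\leq r$ and
$r'\res\xi_i\Vdash\dot e^{\,r'}_i=\dot e^{\,r}_i$ for all $i<n$. This relation is
transitive and implies $r'[\sigma]\leq r[\sigma]$ for all $\sigma\in2^n$.
\medskip

\textbf{Claim.} If $\sigma\in2^n$ and $u\leq r[\sigma]$, then there is
$r'\leq_nr$ with $r'[\sigma]\leq u$.
\medskip

Indeed, define the name $r'(\xi)$ by cases. If $u\res\xi$ is in the generic
filter, then $r'(\xi)$ is $u(\xi)$ with the points $\dot e^{\,r}_i$,
$i\in N_\xi\cap n$, deleted from its domain. Otherwise it is $r(\xi)$. The deleted
points form an initial segment of the free points of $r(\xi)$, so $r'\leq_nr$. If
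$r'[\sigma]\res\xi\leq u\res\xi$, then $r'[\sigma]\res\xi$ forces the first case,
and so it forces $r'[\sigma](\xi)=u(\xi)$. The claim follows by induction on
$\xi$.

Now let $p$ and $\dot h$ be given, and put $p_0=p$. Applying the claim once for
each $\sigma\in2^n$, find $p_{n+1}\leq_np_n$ such that every $p_{n+1}[\sigma]$
decides $\dot h(n)$. Then choose $\xi_n$, using bookkeeping so that in the end
(a) holds and $N_\xi$ is infinite for all $\xi\in\bigcup_n\supp p_n$. Let
$q(\xi)$ name $\bigcup_np_n(\xi)$. If $q\res\xi$ is a condition below every
$p_n\res\xi$, then it forces that for each $j$ the $j$-th free point of
$p_n(\xi)$ is eventually constant, and hence that $q(\xi)$ is a Silver condition.
By induction on $\xi$ we get that $q$ is a condition and $q\leq_np_{n+1}$ for all
$n$. So $q$ satisfies (b).

With \eqref{generic}, (a) and (b) at hand, the proof that $\omega_1$ is preserved
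and the proof of Proposition \ref{survive} apply to $\mathbb{P}$ unchanged. Lemma
\ref{pmeasure} then gives the P-measure.
\end{proof}

\end{document}
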